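\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bif}{\mathrm{Bif}}
\newcommand{\eps}{\varepsilon}
\let\phe=\varphi

\title[Bulging near an elliptic fiber]{Bulging Fatou components of elliptic skew products and the Brjuno condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peters and Raissy proved that the Fatou components of a polynomial skew product near an elliptic invariant fiber are exactly the bulging ones, provided that the multiplier is Brjuno and that the polynomial on the fiber has no critical points on its Julia set. They left open whether the Brjuno condition is necessary. We prove that it is: for every non-Brjuno multiplier, the basin of a fixed point with multiplier $1$ fails to bulge for almost every linear perturbation. For parabolic cycles with other multipliers we prove their theorem under a strictly weaker arithmetic condition. Finally we show that the description is false for generic polynomials in the bifurcation locus, whatever the rotation: infinitely many cycles of non-bulging Fatou components accumulate on the invariant fiber.
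\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Fatou components of a polynomial skew product $(z,w)\mapsto (f(z),g(z,w))$ near an invariant fiber depend strongly on the type of the corresponding fixed point of $f$. Near a super-attracting fiber, Lilov \cite{Lilov} showed that they all arise by \emph{bulging} of one-dimensional Fatou components. Attracting fibers are treated in \cite{PS,JS}, and near a parabolic fiber there can be wandering domains \cite{ABDPR}.

For an elliptic fiber, Peters and Raissy \cite[Theorem 1]{PR} obtained Lilov's description under two hypotheses: the multiplier is Brjuno, and all critical points in the fiber lie in attracting or parabolic basins. Their counterexamples required a Cremer multiplier, and they left the necessity of the Brjuno condition open. Ye \cite{Ye} has recently excluded wandering domains without either hypothesis. His theorem does not say which components bulge, or whether there are other components near the fiber. These two questions are our subject.

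Throughout the paper $\lambda$ is an irrational rotation, that is, $|\lambda|=1$ and $\lambda$ is not a root of unity. We consider
\begin{equation}\label{F}
F(z,w)=(\lambda z,g_z(w)),
\end{equation}
where $g_z$ is a polynomial of constant degree $d\ge2$ with coefficients holomorphic near $z=0$. We write $F^n(z,w)=(\lambda^nz,g^n_z(w))$ and $D_r=\{|z|<r\}$. The Fatou set of $F$ is the set where the functions $g^n_z(w)$ form a normal family with values in the Riemann sphere. It is the complement of $\partial K$, where $K$ is the set of points with bounded orbit. A Fatou component $V$ of $g_0$ \emph{bulges} if $\{0\}\times V$ lies in the Fatou set of $F$. Infinity counts as an attracting fixed point.

Let $\Lambda=e^{2\pi i\alpha}$ be an irrational rotation, and let $q_k$ be the denominators of the convergents of $\alpha$. For an integer $s\ge1$ we write $\Lambda\in\B_s$ if
\begin{equation}\label{sup}
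\sup_k\frac{\log q_{k+1}}{q_k}<+\infty
\end{equation}
and
\begin{equation}\label{sum}
\sum_{k\,:\;s\mid q_k}\frac{\log q_{k+1}}{q_k}<+\infty .
\end{equation}
Thus $\B_1$ is the set of Brjuno numbers. It is closed under taking powers, and is contained in every $\B_s$. Condition \eqref{sup} says that $|\Lambda^n-1|\ge e^{-Cn}$ for some $C$ and all $n\ge1$. A parabolic cycle has \emph{type} $(m,s)$ if its period is $m$ and its multiplier is a primitive $s$-th root of unity.

\begin{thm}\label{main}
Let $p$ be a polynomial of degree at least $2$ whose critical points all lie in basins of attracting or parabolic cycles.
\begin{enumerate}
\item[(a)] Suppose that $\lambda^m\in\B_s$ whenever $p$ has a parabolic cycle of type $(m,s)$. Then for every $F$ with $g_0=p$ all Fatou components of $p$ bulge, and $F$ has no other Fatou components near $\{z=0\}$.
\item[(b)] Conversely, suppose that all Fatou components of $p$ bulge for every $F$ with $g_0=p$. If $p$ has a parabolic cycle, then $\lambda$ satisfies \eqref{sup}. If $p$ has a fixed point with multiplier $1$, then $\lambda$ is Brjuno.
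\end{enumerate}
\end{thm}

In particular, \emph{the theorem of Peters and Raissy holds for a given $\lambda$ if and only if $\lambda$ is Brjuno}, and this is already detected by $p(w)=w+w^2$. Part (a) contains their theorem and is strictly stronger: there is a non-Brjuno $\lambda$ which satisfies its hypothesis for every $p$ without cycles of multiplier exactly $1$ (Example \ref{example}). The necessity of the Brjuno condition holds in the following more precise form.

\begin{prop}\label{generic}
Let $p$ be a polynomial of degree $d\ge2$ with a fixed point of multiplier $1$, and suppose that $\lambda$ is not Brjuno. For all polynomials $Q$ of degree at most $d$ outside a pluripolar subset of $\C^{d+1}$, no point of the basin of this fixed point lies in the Fatou set of
$$
F(z,w)=(\lambda z,\;p(w)+zQ(w)).
$$
\end{prop}

We turn to the hypothesis on the critical points. Some hypothesis is needed: in an example of Boc Thaler, Forn\ae ss and Peters \cite{BFP}, a resonant Siegel disk of $g_0$ does not bulge. In view of \cite{Ye} one could hope that irrationally indifferent cycles are the only obstruction. This is not the case. Let $\mathcal P_d$ be the space of monic centered polynomials of degree $d$, and let $\Bif_d\subset\mathcal P_d$ be the bifurcation locus.

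\begin{thm}\label{residual}
Let $\lambda$ be any irrational rotation and let $d\ge2$. For every $p$ in a residual subset of $\Bif_d$, the map
$$
F_p(z,w)=(\lambda z,\;p(w)+z)
$$
has infinitely many cycles of Fatou components whose closures are disjoint from $\{z=0\}$, and every neighborhood of this fiber meets some of them.
\end{thm}

Here $\Bif_2$ is the boundary of the Mandelbrot set $M$. The parameters for which $p^n$ has an indifferent fixed point form a closed set, which misses the Misiurewicz parameters, and the latter are dense in $\partial M$. So for $d=2$ we may also require that all cycles of $p$ in $\C$ are repelling. Then the only Fatou component of $p$ is the basin of infinity, and it bulges.

Two questions are not settled here. We do not prove that \eqref{sum} is necessary for cycles of type $(m,s)\ne(1,1)$. Nor do we decide whether Theorem \ref{main}(a) extends to pre-periodic critical points on the Julia set, a case raised in \cite{PR}.

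The sufficiency proof refines the Siegel--Brjuno count of small divisors \cite{Brjuno,Po}, and then uses the local normalization of \cite{PR}. In place of expanding metrics we use a holomorphic motion, as in the stability theory of Ma\~n\'e--Sad--Sullivan and Lyubich. For the necessity we degenerate the equation of an invariant curve to the linearization equation of a quadratic polynomial. The convergence--divergence principle of Ilyashenko and P\'erez-Marco \cite{PM} then reduces the problem to Yoccoz's theorem \cite{Yoccoz}. For Theorem \ref{residual} we unfold the resonance used in \cite{BFP} to obtain an attracting annulus. We reproduce this annulus throughout $\Bif_d$ by a fibered version of the rescaling that produces small Mandelbrot sets \cite{McM2}.

Section 2 treats the local dynamics at a parabolic cycle, and section 3 the necessity of the arithmetic conditions. Theorem \ref{residual} is proved in section 4, and Theorem \ref{main} in section 5.

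\section{Invariant curves and local coordinates}

We write $\|x\|$ for the distance from $x$ to $\mathbb Z$. Recall that for $k\ge1$
\begin{equation}\label{cf}
\frac1{2q_{k+1}}<\|q_k\alpha\|<\frac1{q_{k+1}},\qquad \|j\alpha\|\ge\|q_k\alpha\|\quad\text{for }0<j<q_{k+1}.
\end{equation}

\begin{lemma}\label{curve}
Let $G(z,w)$ be holomorphic near the origin, with $G(0,0)=0$, and suppose that $\omega=\partial_wG(0,0)$ is a primitive $s$-th root of unity. If $\Lambda$ satisfies \eqref{sum}, then there is a holomorphic germ $\phe$ with $\phe(0)=0$ and $\phe(\Lambda z)=G(z,\phe(z))$.
\end{lemma}

\begin{proof}
Write $G=\omega w+\sum G_{ab}z^aw^b$, where $a\ge1$ or $b\ge2$. The formal solution $\sum_{n\ge1}\phe_nz^n$ is determined by
$$
(\Lambda^n-\omega)\phe_n=\sum G_{ab}\sum_{n_1+\dots+n_b=n-a}\phe_{n_1}\cdots\phe_{n_b}.
$$
Let $\omega=e^{2\pi i\beta}$ and $\eps_n=\|n\alpha-\beta\|$, so that $0<\eps_n\le|\Lambda^n-\omega|$. By the implicit function theorem, the equation $\sigma=\sum|G_{ab}|z^a\sigma^b$ has a convergent solution $\sum_{n\ge1}\sigma_nz^n$. By induction $|\phe_n|\le\sigma_n\delta_n$, where
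$$
\delta_n=\eps_n^{-1}\max\{\delta_{n_1}\cdots\delta_{n_b}:\ b\ge0,\ 1\le n_i<n,\ n_1+\dots+n_b\le n\}.
$$
We must show that $\log\delta_n=O(n)$.

Unfolding the recursion gives a tree with positive integer labels and root label $n$. The labels of the children of a vertex are smaller than its label, and their sum does not exceed it. The number $\delta_n$ is the product over all vertices of $\eps_j^{-1}$, where $j$ is the label. Hence
$$
\log\delta_n=\int_0^1N(\eps)\frac{d\eps}{\eps},
$$
where $N(\eps)$ counts the vertices with label in $E(\eps)=\{j\ge1:\eps_j<\eps\}$.

Call a set of integers \emph{$a$-sparse} if its elements, and their mutual distances, are all at least $a$. At most $2n/a$ vertices have their label in an $a$-sparse set. Indeed, these vertices form a forest under the ancestor relation. Subtract from each label the labels of its children in this forest. The differences are non-negative, their sum is at most $n$, and they are at least $a$ at vertices with at most one child. The remaining vertices are no more numerous than the leaves. In particular $N(\eps)\le2n$ for all $\eps$.

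Now let $k\ge2$ and
$$
\frac1{4sq_{k+1}}\le\eps<\frac1{4sq_k}.
$$
For distinct $j,j'\in E(\eps)$, both $\|sj\alpha\|$ and $\|(j-j')\alpha\|$ are less than $1/(2q_k)$. By \eqref{cf} the set $E(\eps)$ is $(q_k/s)$-sparse, so $N(\eps)\le2sn/q_k$. We use this bound when $s\mid q_k$.

If $s\nmid q_k$, then $\|q_k\beta\|\ge1/s$, and every $j\in E(\eps)$ satisfies
$$
\frac j{q_{k+1}}>\|jq_k\alpha\|\ge\frac1s-q_k\eps>\frac1{2s}.
$$
Moreover, by \eqref{cf}, any $q_{k+1}$ consecutive integers contain at most
$$
L=\lfloor4\eps q_{k+1}\rfloor+1\le8s\eps q_{k+1}
$$
elements of $E(\eps)$. Taking every $L$-th element, we split $E(\eps)$ into $L$ sets which are $(q_{k+1}/2s)$-sparse. Thus $N(\eps)\le32s^2\eps n$ in this case. Altogether
$$
\frac{\log\delta_n}n\le2\log(4sq_2)+32s^2+2s\sum_{s\mid q_k}\frac{\log q_{k+1}}{q_k}.\qedhere
$$
\end{proof}

The next lemma is the normalization of \cite[Section 2]{PR}. Once the invariant curve is known, it only requires \eqref{sup}.

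\begin{lemma}\label{petals}
If $g_0$ has a parabolic cycle of type $(m,s)$ and $\lambda^m\in\B_s$, then all components of its basin bulge.
\end{lemma}

\begin{proof}
By Lemma \ref{curve}, $F^m$ has an invariant graph through a point of the cycle. Translate this graph to $\{w=0\}$, and put $\Lambda=\lambda^{ms}$. Then
$$
F^{ms}(z,w)=\Big(\Lambda z,\ \sum_{j\ge1}a_j(z)w^j\Big),
$$
where $a_1(0)=1$, $a_j(0)=0$ for $2\le j\le k$, and $a_{k+1}(0)\ne0$, for some $k\ge1$.

Since $|\Lambda^n-1|\ge e^{-Cn}$, the equation $b(\Lambda z)-b(z)=a(z)$ has a convergent solution with $b(0)=0$ for every germ $a$ vanishing at $0$. Taking $a=\log a_1$ and substituting $e^{b(z)}w$ for $w$, we arrange that $a_1\equiv1$. Next, for $j=2,\dots,k$ in turn, we take $a=a_j$ and substitute $w+b(z)w^j$ for $w$, which makes $a_j\equiv0$. These substitutions are the identity on $\{z=0\}$.

In the coordinate $Z=-1/(ka_{k+1}(0)w^k)$ the fiber maps now read
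$$
Z\mapsto Z+\frac{a_{k+1}(z)}{a_{k+1}(0)}+O(|Z|^{-1/k}).
$$
For $\delta$ small and $R$ large, the open set $\{|z|<\delta,\ \operatorname{Re}Z>R\}$ is therefore forward invariant under $F^{ms}$. It is bounded, so it lies in $K$. Every orbit of $g_0$ in the basin enters this set.
\end{proof}

\begin{example}\label{example}
There is a non-Brjuno $\lambda=e^{2\pi i\alpha}$ with $\lambda^m\in\B_s$ for all $m\ge1$ and all $s\ge2$.

Choose the partial quotients $a_{k+1}\in[e^{q_k},e^{q_k}+k!]$ of $\alpha$ so that $q_{k+1}=a_{k+1}q_k+q_{k-1}$ is coprime to $k!$. The Chinese remainder theorem allows this, because $\gcd(q_k,q_{k-1})=1$. Then $(\log q_{k+1})/q_k\to1$, so $\lambda$ is not Brjuno.

Let $p'/q'$ be a convergent of $m\alpha$, and let $q''$ be the next denominator. The terms $(\log q'')/q'$ with $q''\le q'^2$ have a finite sum. If $q''>q'^2$ and $q'$ is large, then $|\alpha-p'/(mq')|<1/(2m^2q'^2)$. By Legendre's theorem $p'/(mq')$ is a convergent $p_k/q_k$ of $\alpha$, with $k$ large. Since $q_k$ is coprime to $ms$, we get $q'=q_k$ and $s\nmid q'$. Also $1/q''>m\|q_k\alpha\|>1/(2q_{k+1})$. Hence $\lambda^m$ satisfies \eqref{sup} and \eqref{sum}.
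\end{example}

\section{Non-Brjuno rotations}

Peters and Raissy observed that a bulging parabolic basin produces an invariant curve \cite[Section 3]{PR}. We give a direct proof, whose notation will be used again below.

\begin{lemma}\label{hurwitz}
Let $(z,w)\mapsto(\Lambda z,G_z(w))$ be of the form \eqref{F}, with $G_0(0)=0$ and $G_0'(0)=1$. Suppose that $(0,w_0)$ lies in its Fatou set for some $w_0$ in the parabolic basin of $0$. Then there is a holomorphic germ $\phe$ with $\phe(0)=0$ and $\phe(\Lambda z)=G_z(\phe(z))$.
\end{lemma}

\begin{proof}
Fix $0<\eta<1/2$ with $|G_0'-1|<1/4$ on $D_\eta$. Replacing $w_0$ by an iterate, we may assume that its orbit lies in $D_{\eta/2}$. The functions $u_n(z)=G^n_z(w_0)$ are uniformly bounded near $0$, hence equicontinuous. So there is $\rho>0$ such that, for all $z\in D_\rho$ and all $n$,
\begin{equation}\label{setup}
u_n(z)\in D_\eta,\qquad |G_z'-1|<1/2\ \text{ on }D_\eta,\qquad G_z(w_0)\ne w_0 .
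\end{equation}
Put $d_n(z)=u_{n+1}(z)-u_n(\Lambda z)$. Then $d_0$ has no zeros in $D_\rho$, and
\begin{equation}\label{ratio}
d_{n+1}(z)=d_n(z)\int_0^1G'_{\Lambda^{n+1}z}\big(u_n(\Lambda z)+t\,d_n(z)\big)\,dt .
\end{equation}
Hence $0<|d_n|<1$ on $D_\rho$. As $d_n(0)\to0$, Hurwitz's theorem gives $d_n\to0$ locally uniformly. Choose $n_k\to\infty$ with $\Lambda^{n_k}\to1$ and $u_{n_k}\to\phe$. Then $\phe(0)=0$, and $d_{n_k}(z)$ tends to $G_z(\phe(z))-\phe(\Lambda z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
We may assume that the fixed point is $0$. The equation
$$
\phe(\lambda z)=p(\phe(z))+zQ(\phe(z))
$$
has a unique formal solution $\sum_{n\ge1}\phe_n(Q)z^n$. Each $\phe_n$ is a polynomial in the coefficients of $Q$, and rescaling $z$ shows that it is homogeneous of degree $n$. By Lemma \ref{hurwitz} it suffices to prove that the set of $Q$ for which this series converges is pluripolar.

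Suppose it is not. Then one of the compact sets
$$
E_j=\{Q:\ |Q|\le j,\ |\phe_n(Q)|\le j^n\text{ for all }n\}
$$
is not pluripolar, where $|Q|$ is a norm on $\C^{d+1}$. By the Bernstein--Walsh inequality \cite[Chapter 5]{Klimek}, for every compact set $S$ there is $C_S$ such that $\sup_S|P|\le C_S^{\deg P}\sup_{E_j}|P|$ for all polynomials $P$. Therefore, with $Q_t(w)=(w+t)^2$, there is $C$ such that
$$
|\phe_n(Q_t)|\le C^n\qquad\text{for }|t|=1,\ n\ge1 .
$$
For $Q=Q_t$, the substitution $\phe(z)=t\,u(\zeta)$, $\zeta=tz$, turns the equation into
$$
u(\lambda\zeta)=t^{-1}p\big(tu(\zeta)\big)+\zeta\big(1+u(\zeta)\big)^2 .
$$
Now $t^{-1}p(tu)$ is a polynomial in $(t,u)$ of the form $u+O(tu^2)$. So the formal solution $u=\sum_{n\ge1}b_n(t)\zeta^n$ has coefficients polynomial in $t$, and $\phe_n(Q_t)=t^{n+1}b_n(t)$. The maximum principle gives $|b_n(0)|\le C^n$.

Thus for $t=0$ we have a convergent solution of $u(\lambda\zeta)=u(\zeta)+\zeta(1+u(\zeta))^2$. The germ $\psi(\zeta)=\zeta(1+u(\zeta))$ satisfies $\psi'(0)=1$ and
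$$
\psi(\lambda\zeta)=\lambda\big(\psi(\zeta)+\psi(\zeta)^2\big).
$$
It linearizes a quadratic polynomial with multiplier $\lambda$. By Yoccoz's theorem \cite{Yoccoz} this forces $\lambda$ to be Brjuno, a contradiction.
\end{proof}

Condition \eqref{sup} is necessary for parabolic cycles of every type.

\begin{prop}\label{cremer}
Let $p$ have a parabolic cycle, and suppose that all components of its basin bulge for every map $(\lambda z,p(w)+c(z))$ with $c$ holomorphic and $c(0)=0$. Then $\lambda$ satisfies \eqref{sup}.
\end{prop}

\begin{proof}
We may assume that $p^N(w)=w+aw^{\nu+1}+\cdots$ with $a\ne0$. We use the notation of Lemma \ref{hurwitz} for the $N$-th iterate of the skew product, with $\eta$ and $w_0$ fixed once and for all.

We first make \eqref{setup} uniform in $c$. Consider the Banach space of series $c=\sum_{k\ge1}c_kz^k$ with norm $\sum|c_k|$. It is covered by the closed sets $\{c:\ |u_n|\le j\text{ on }D_{1/j}\text{ for all }n\}$, so one of them contains a ball. The coefficient of $z^l$ in $u_n$ is a polynomial of degree at most $l$ in $c$, bounded by $j^{l+1}$ on that ball. Restricting to complex lines through its center, we see that for $l\ge1$ this coefficient is bounded by $C^l$ on the closed unit ball, uniformly in $n$. Hence \eqref{setup} holds with a single $\rho<1$ for all $c$ of norm at most $1$.

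Take $c(z)=z^k$ and put $\eps=|\lambda^k-1|$, which we may assume is small. All constants below are independent of $k$. The functions $u_n$ and $d_n$ are holomorphic in $\zeta=(z/\rho)^k\in D_1$, with $0<|d_n|<1$ and $|d_n(0)|\asymp n^{-1-1/\nu}$. By the inequalities of Harnack and Borel--Carath\'eodory there are $r,\theta\in(0,1/2)$ such that, for $|\zeta|\le r$ and $n\ge2$,
\begin{equation}\label{harnack}
d_n=O(n^{-1-\theta}),\qquad \log\big(d_n/d_n(0)\big)=O(\log n).
\end{equation}
By Cauchy's estimates we also have $u_n(\Lambda z)-u_n(z)=O(\eps)$ there.

Fix $z$ with $\zeta=r$. Put $\tau=z^k=r\rho^k$, $L=\lfloor\eps^{-1/2}\rfloor$ and $w_*=u_L(z)$, and let $P_\tau$ be the $N$-th iterate of $p+\tau$. For $L\le n\le2L$, the points $u_n(z)$ and $u_n(\Lambda z)$ are within $O(L^{-\theta})$ of $w_*$, and the coefficients of $G_{\Lambda^nz}-P_\tau$ are $O(L\eps)=O(1/L)$. Using \eqref{ratio} we obtain
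$$
P_\tau(w_*)-w_*=O(L^{-\theta}),\qquad \frac{d_{n+1}(z)}{d_n(z)}=P_\tau'(w_*)+O(L^{-\theta})\quad(L\le n<2L).
$$
The ratios $d_{n+1}/d_n$ take values within $1/2$ of $1$, and equal $1+O(1/n)$ at the origin. By \eqref{harnack}, the sum of their principal logarithms over $L\le n<2L$ is $O(\log L)$. Hence $P_\tau'(w_*)-1=O(L^{-\theta})$.

The resultant $R(\tau)$ of $P_\tau(w)-w$ and $P_\tau'(w)-1$ lies in the ideal that they generate in $\C[\tau,w]$. Therefore $R(r\rho^k)=O(\eps^{\theta/2})$. But $R$ is a non-zero polynomial, since for large $\tau$ all critical points of $p+\tau$ escape and all cycles are repelling. So $|\lambda^k-1|\ge e^{-Ck}$ for some $C$.
\end{proof}

\section{Critical points on the Julia set}

We detect non-bulging components by a condition that is stable under perturbation.

\begin{defn}
Let $G(z,w)=(\Lambda z,G_z(w))$ with $|\Lambda|=1$. A \emph{trap} for $G$ is the image $T$ of a set $\{r\le|z|\le2r,\ |\eta|\le1/2\}$ under a map $(z,\eta)\mapsto(z,\psi(z,\eta))$, biholomorphic on a neighborhood of this set, such that:
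\begin{enumerate}
\item[(T1)] $G$ maps $T$ into the part of $T$ where $|\eta|<1/2$;
\item[(T2)] no holomorphic function on $D_{2r}$ has its graph over $\{r<|z|<2r\}$ in $T$.
\end{enumerate}
\end{defn}

By compactness, $T$ remains a trap when the rotation $\Lambda$ and the maps $G_z$ are slightly perturbed.

\begin{lemma}\label{component}
If $F_p^m$ has a trap $T$, then the interior of $T$ lies in a periodic Fatou component $U$ of $F_p$ on which $|z|$ is bounded away from $0$.
\end{lemma}

\begin{proof}
Write $G=F_p^m$ and $\Lambda=\lambda^m$. The interior of $T$ is connected, forward invariant and bounded. So it lies in a Fatou component $U\subset K$ with $G(U)\subset U$. Choose $n_k\to\infty$ with $\Lambda^{n_k}\to1$ and $G^{n_k}\to(z,h(z,w))$ on $U$.

By (T1) and the Schwarz lemma, $G$ uniformly contracts the hyperbolic metrics of the fibers of $T$. Thus $h(z,w)=\gamma(z)$ on the interior of $T$, the graph of $\gamma$ lies in $T$, and $\partial_wh\equiv0$ on $U$. Since the limit map commutes with $G$,
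\begin{equation}\label{gamma}
\gamma(\Lambda z)=G_z(\gamma(z)).
\end{equation}
Let $A=\{r_1<|z|<r_2\}$ be the largest annulus to which $\gamma$ extends holomorphically. By \eqref{gamma} its graph over $A$ lies in $K$. If $r_1=0$, then $\gamma$ is bounded near $0$ and extends across $0$, contrary to (T2). So $r_1>0$.

We claim that $U\subset A\times\C$. Otherwise take a path in $U$ which starts in the interior of $T$ and leaves $A\times\C$, and let $(z_1,w_1)$ be its first point over $\partial A$. Before this point $h=\gamma$ along the path, as germs. Near $(z_1,w_1)$ the function $h$ depends only on $z$, so it extends $\gamma$ to a disk around $z_1$. By \eqref{gamma}, $\gamma$ extends to all images of this disk under the iterates of $z\mapsto\Lambda z$. These cover the circle $|z|=|z_1|$, which contradicts the maximality of $A$.
\end{proof}

Put $\sigma(\mu)=\mu/2-\mu^2/4$, so that $w^2+\sigma(\mu)$ has a fixed point with multiplier $\mu$.

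\begin{lemma}\label{model}
Let $\Lambda$ be an irrational rotation, and let $f(z)=f_jz^j+O(z^{j+1})$ be a polynomial with $j\ge1$ and $f_j\ne0$. For all small $\eps>0$ the map
$$
(z,w)\mapsto\big(\Lambda z,\ w^2+\sigma(\mu)+f(z)\big),\qquad \mu=(1+\eps)\Lambda^{-j},
$$
has a trap.
\end{lemma}

\begin{proof}
After a translation the fiber map is $\mu w+w^2+f(z)$. Let $\phe$ and $b$ be the polynomials of degree at most $3j$, with $\phe(0)=0$ and $b(0)=1$, which solve
$$
\phe(\Lambda z)=\mu\phe(z)+\phe(z)^2+f(z),\qquad \mu\,b(\Lambda z)=\big(\mu+2\phe(z)\big)b(z)
$$
modulo $z^{3j+1}$. The divisors involved are $\Lambda^n-\mu$ and $\Lambda^n-1$ with $1\le n\le3j$. They stay away from $0$ as $\eps\to0$, so all estimates below are uniform in $\eps$. We have $\phe=\phe_jz^j+\cdots$ and $b=1+b_jz^j+\cdots$, where
$$
\phe_j=\frac{f_j}{\Lambda^j-\mu},\qquad b_j=\frac{2\phe_j}{\mu(\Lambda^j-1)} .
$$
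In the coordinate $u$ given by $w=\phe(z)+b(z)u$, the fiber map is
$$
u\mapsto\mu u+\frac{b(z)^2}{b(\Lambda z)}u^2+O(z^{3j+1}),\qquad \frac{b(z)^2}{b(\Lambda z)}=1+\kappa z^j+O(z^{j+1}).
$$
Here $\kappa=(2-\Lambda^j)b_j$ has a non-zero limit as $\eps\to0$. Since $\mu^2-\mu$ and $\mu^3-\mu$ also stay away from $0$, a substitution $u=y+e_2y^2+e_3y^3$ with bounded coefficients linearizes $\mu u+u^2$ up to $O(y^4)$.

Put $r=\eps^{1/(2j)}$. For $r\le|z|\le2r$ and $y=O(r^j)$ the fiber map has become
$$
y\mapsto\mu y+\kappa z^jy^2+O(r^{3j+1}).
$$
Define $\eta$ by
$$
y=\frac{\mu\eps(\eta-1)}{\kappa z^j},
$$
and let $T=\{r\le|z|\le2r,\ |\eta|\le1/2\}$. On $T$ we have $|y|\asymp r^j=\sqrt\eps$. Using $\mu\Lambda^j=1+\eps$, we find that $\xi=\eta-1$ is mapped to $(1+\eps)(\xi+\eps\xi^2)+O(\eps r)$. That is,
$$
\eta\mapsto(1-\eps)\eta+\eps\eta^2+o(\eps).
$$
On $T$ the right-hand side has modulus at most $1/2-\eps/4+o(\eps)$, which proves (T1).

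On $T$ we also have $w=\phe(z)+y+O(\eps)$, so that
$$
\frac{\kappa z^j\,(w-\phe(z))}{\mu\eps}=\eta-1+O(\sqrt\eps)
$$
has negative real part. Along the graph of a holomorphic function on $D_{2r}$, the left-hand side has mean zero over $|z|=3r/2$. This proves (T2).
\end{proof}

\begin{lemma}\label{rotation}
There is an irrational rotation $\Lambda$ such that, for each $j\ge1$, we have $\sigma((1+\eps)\Lambda^{-j})\in\partial M$ for arbitrarily small $\eps>0$.
\end{lemma}

\begin{proof}
The map $\sigma$ sends the unit disk onto the main hyperbolic component of $M$. Every boundary point of this component is accumulated both by other hyperbolic components and by $\C\setminus M$. Hence, for each $n$, the arc $\{\sigma((1+\eps)\zeta):0<\eps<1/n\}$ meets both the interior and the complement of $M$ for an open dense set of $\zeta$ in the unit circle. Such an arc meets $\partial M$. Now apply Baire's theorem.
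\end{proof}

We use two standard facts \cite[Chapter 4]{McM1}. When the critical points are marked, the bifurcation locus is the union of the boundaries of the sets where one of them escapes. Moreover it contains every polynomial with an indifferent cycle whose multiplier is not locally constant.

\begin{lemma}\label{misiurewicz}
Every open set $\mathcal U\subset\mathcal P_d$ meeting $\Bif_d$ contains a holomorphic family $p_t$, defined near $t=0$, with a simple critical point $c(t)$ and a repelling periodic point $\beta(t)$ such that:
\begin{enumerate}
\item[(i)] $p_t^N(c(t))-\beta(t)$ has a simple zero at $t=0$, for some $N\ge1$;
\item[(ii)] no critical point of $p_0$ other than $c(0)$ has a finite orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize polynomials by $a=p(0)$ and their critical points $c_1,\dots,c_{d-1}$, with $\sum c_i=0$. This is a vector space of dimension $d-1$. After relabeling, there is a complex line on which the functions $t\mapsto p_t^n(c_1(t))$ fail to be normal at a parameter $t_0$ over $\mathcal U$.

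By Zalcman's lemma \cite{Zalcman}, a subsequence of these functions, precomposed with affine maps shrinking to $t_0$, converges to a non-constant entire function. The values that this function takes at non-critical points form an open set with countable complement. This set meets the Julia set of $p_{t_0}$, so it contains a repelling periodic point $\beta$. By Hurwitz's theorem, $p_t^N(c_1(t))-\beta(t)$ has a simple zero near $t_0$ for some $N$. Near this zero the equation $p^N(c_1)=\beta(p)$ has non-zero differential, and defines a connected smooth hypersurface $Y_0$ over $\mathcal U$. It lies in an irreducible algebraic hypersurface $Y$ on which $c_1$ has a finite orbit.

Suppose that $d\ge3$ and that another critical point, say $c_2$, satisfies a relation $p^n(c_2)=p^{n'}(c_2)$, $n\ne n'$, on all of $Y_0$, hence on $Y$. Put $v_i=p(c_i)$ and $|p|=\max(|c_i|,|a|^{1/d})$. The $v_i$ vanish simultaneously only for $w^d$, so by homogeneity $|p|^d\le C\max|v_i|$. On $Y$ the points $v_1,v_2$ have bounded orbits, so their moduli are at most $C(1+|p|)$. It follows that the algebraic map $(v_3,\dots,v_{d-1})\colon Y\to\C^{d-3}$ has bounded, hence finite, fibers. This is impossible, since $\dim Y=d-2$.

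By Baire's theorem there is a point of $Y_0$ at which no $c_i$ with $i\ge2$ has a finite orbit. In particular $c_1$ is simple there. A line through this point, transverse to $Y_0$, gives the family.
\end{proof}

\begin{prop}\label{dense}
Let $\mathcal U\subset\mathcal P_d$ be an open set meeting $\Bif_d$, and let $\delta>0$. There is $p\in\mathcal U\cap\Bif_d$ such that an iterate of $F_p$ has a trap contained in $\{|z|<\delta\}$.
\end{prop}

\begin{proof}
Take the family of Lemma \ref{misiurewicz}. Write $g^n_{t,z}$ for the fiber maps of $F^n_{p_t}$, put $c=c(0)$ and $\beta=\beta(0)$, and let $e$ be the period of $\beta$. Since $c$ is not periodic, (ii) shows that no strict forward or backward iterate of $c$ under $p_0$ is critical.

\smallskip
\noindent\emph{Step 1: inverse branches.}
Let $B$ be a small disk around $\beta$. It contains a point mapped to $c$ by some iterate $p_0^L$. Let $B'$ be a small disk around $c$. For $(t,z)$ in a small bidisk we have the following univalent inverse branches, holomorphic in $(t,z)$:
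\begin{itemize}
\item $P_{t,z}\colon B\to\C$ of $g^{N-1}_{t,z}$, with $P_{0,0}(\beta)=p_0(c)$;
\item $S_{t,z}\colon B\to B$ of $g^e_{t,z}$, with $S_{0,0}(\beta)=\beta$ and $0<\theta_1\le|S'_{t,z}|\le\theta<1$;
\item $R_{t,z}\colon B'\to B$ of $g^L_{t,z}$.
\end{itemize}
Put $m_n=N+ne+L$. Then
$$
H_n(t,z,\cdot)=P_{t,\lambda z}\circ S_{t,\lambda^Nz}\circ S_{t,\lambda^{N+e}z}\circ\dots\circ S_{t,\lambda^{N+(n-1)e}z}\circ R_{t,\lambda^{N+ne}z}
$$
is a univalent inverse branch of $g^{m_n-1}_{t,\lambda z}$ on $B'$. Let $X_n(t,z)$ and $a_n(t,z)$ be its value and its derivative at $c(t)$. We have $a_n=O(\theta^n)$ and $\log|a_n|=O(n)$ on the bidisk. As $\log|a_n|$ is pluriharmonic, the partial derivatives of $\log a_n$ are $O(n)$ near the origin.

The compositions of the contractions $S$ converge uniformly to a holomorphic function $\beta(t,z)$, with $\beta(t,0)=\beta(t)$ and $g^e_{t,\lambda^Nz}(\beta(t,z))=\beta(t,\lambda^ez)$. Hence
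$$
\Delta_n(t,z):=p_t(c(t))+z-X_n(t,z)
$$
converges uniformly to $\Delta(t,z)=p_t(c(t))+z-P_{t,\lambda z}(\beta(t,z))$. By (i), $\Delta(0,0)=0$ and $\Delta':=\partial_t\Delta(0,0)\ne0$.

Moreover $\Delta(0,z)\not\equiv0$. Otherwise $g^N_{0,z}(c)=\beta(0,z)$, and so $g^{N+e}_{0,z}(c)=g^N_{0,\lambda^ez}(c)$. But these are polynomials in $z$ of degrees $d^{N+e-1}$ and $d^{N-1}$.

\smallskip
\noindent\emph{Step 2: rescaling.}
Choose $t_n\to0$ with $\Delta_n(t_n,0)=0$. Put $\ell_n=a_n(t_n,0)$ and $\nu=p_0''(c)/2\ne0$. Write $\Delta_n(t_n,z)=\sum_{i\ge1}\delta_{n,i}z^i$, and let $k$ be the order of $\Delta(0,z)$ at $0$. Define $r_n>0$ by
$$
\max_{1\le i\le k}|\delta_{n,i}|\,r_n^i=|\ell_n|^2 .
$$
Since $\delta_{n,k}$ has a non-zero limit, $r_n^k=O(|\ell_n|^2)$. Thus $r_n$ is exponentially small, and $r_n^{k+1}=o(|\ell_n|^2)$.

Let $\Lambda$ be given by Lemma \ref{rotation}, and pass to a subsequence along which $\lambda^{m_n}\to\Lambda$. Along a further subsequence, $\nu\ell_n^{-2}\Delta_n(t_n,r_nZ)$ converges locally uniformly to a non-zero polynomial $f(Z)$ with $f(0)=0$. Introduce variables $\sigma,Z,W$ by
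$$
t=t_n+\frac{\ell_n^2\,\sigma}{\nu\Delta'},\qquad z=r_nZ,\qquad w=c(t)+\frac{\ell_n}\nu W .
$$
Locally uniformly in these variables we have $a_n(t,z)/\ell_n\to1$, by the bound on the derivatives of $\log a_n$. Taylor expansion gives
$$
p_t(w)+z=X_n(t,z)+\frac{\ell_n^2}\nu\big(W^2+\sigma+f(Z)+o(1)\big),
$$
while Koebe's distortion theorem gives, locally uniformly in $W'$,
$$
H_n\Big(t,z,c(t)+\frac{\ell_n}\nu W'\Big)=X_n(t,z)+\frac{\ell_n^2}\nu\big(W'+o(1)\big).
$$
By Rouch\'e's theorem the two left-hand sides agree for some $W'=W^2+\sigma+f(Z)+o(1)$. Therefore, in the coordinates $(Z,W)$, the maps $F^{m_n}_{p_t}$ converge to
\begin{equation}\label{limit}
(Z,W)\mapsto\big(\Lambda Z,\ W^2+\sigma+f(Z)\big),
\end{equation}
locally uniformly in $(\sigma,Z,W)\in\C^3$.

\smallskip
\noindent\emph{Step 3: choice of the parameter.}
By Lemmas \ref{model} and \ref{rotation}, the map \eqref{limit} has a trap for some $\sigma_*\in\partial M$. So there is a disk $D_*$ around $\sigma_*$ such that, for all large $n$ and all $\sigma\in D_*$, the map $F^{m_n}_{p_t}$ has a trap. This trap lies in $\{|z|<\delta\}$ because $r_n\to0$.

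The disk $D_*$ contains a parameter at which $W^2+\sigma$ has an indifferent cycle with multiplier different from $1$. On a small disk around this parameter the multiplier is holomorphic, and takes values both inside and outside the unit circle. Setting $Z=0$, we see that for large $n$ the same is true for a cycle of $p_t^{m_n}$. Hence $p_t\in\Bif_d$ for some $\sigma\in D_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residual}]
Let $O_n$ be the set of $p\in\Bif_d$ for which an iterate of $F_p$ has a trap in $\{|z|<1/n\}$. It is open in $\Bif_d$, and it is dense by Proposition \ref{dense}. Let $p\in\bigcap_nO_n$. Traps lie in $K$, which is bounded over $D_1$, so every neighborhood of the invariant fiber contains a trap. By Lemma \ref{component}, each trap gives a cycle of Fatou components on which $|z|$ is bounded away from $0$. Infinitely many of these cycles must therefore be distinct.
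\end{proof}

\section{Fatou components near the invariant fiber}

It remains to pass from bulging to the description of all nearby components. This step needs no arithmetic condition.

\begin{prop}\label{motion}
Let $F$ be of the form \eqref{F}, and suppose that $(0,c)$ lies in the Fatou set of $F$ for every critical point $c$ of $g_0$. Then there are $\delta>0$ and a homeomorphism $H(z,w)=(z,h_z(w))$ of $D_\delta\times\C$, holomorphic in $z$ and with $h_0=\mathrm{id}$, such that the components of the Fatou set of $F$ in $D_\delta\times\C$ are exactly the sets $H(D_\delta\times V)$, where $V$ is a Fatou component of $g_0$.
\end{prop}

\begin{proof}
Choose $R$ with $|g_z(w)|\ge2|w|$ for $|w|\ge R$ and $z$ small. Choose $a>R$ such that $\pm a$ lie on no critical orbit of $g_0$.

For $z$ small, each critical point of $g_z$ is close to a critical point $c$ of $g_0$. If $c$ has a bounded orbit, then by hypothesis all nearby orbits are bounded, and so they stay in $\{|w|<R\}$. If $c$ escapes, then all nearby orbits enter $\{|w|>a\}$ within a bounded number of steps, without meeting $\pm a$. Hence there is $\delta>0$ such that $\pm a$ are regular values of $g^n_z$ for all $n\ge0$ and all $z\in D_\delta$.

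The solutions of the equations $g^n_z(w)=\pm a$ thus form holomorphic graphs over $D_\delta$. These are pairwise disjoint, since an orbit meets $\{|w|=a\}$ at most once. They define a holomorphic motion of $X=\bigcup_ng_0^{-n}(\{\pm a\})$. By S\l odkowski's theorem \cite{Slod}, a holomorphic motion over a disk extends to one of the whole plane. This gives $H$.

The accumulation set of $X$ is the Julia set $J$ of $g_0$. Outside the closed set $H(D_\delta\times(X\cup J))$ the functions $g_z^n(w)$ omit $\pm a$, so they are normal by Montel's theorem. The points of $H(D_\delta\times X)$ escape, so they also lie in the Fatou set. Finally, a point of $H(D_\delta\times J)$ is a limit of escaping points whose orbits stay in $\{|w|\le a\}$ for longer and longer times, so it lies in $\partial K$. The Fatou set of $F$ over $D_\delta$ is therefore $H(D_\delta\times(\C\setminus J))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
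(a) An attracting periodic point of $p$, including infinity, has a neighborhood which an iterate of $p$ maps compactly into itself. The corresponding fiber maps of $F$ do the same for $z$ small, so attracting basins bulge. Parabolic basins bulge by Lemma \ref{petals}. Every critical point of $p$ lies in one of these basins, so Proposition \ref{motion} applies. It shows that all Fatou components of $p$ bulge, and that each Fatou component of $F$ in $D_\delta\times\C$ meets the invariant fiber in exactly one of them.

(b) The first assertion is Proposition \ref{cremer}. The second follows from Proposition \ref{generic}, since $p+zQ$ has constant degree near $z=0$ whenever $\deg Q\le\deg p$.
\end{proof}

\end{document}
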